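\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{probl}{Problem}
\newtheorem{defin}{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Singular twisted sums generated by weakly null trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a separable Banach space containing a normalized weakly null sequence that has no $c_0$-subsequence and generates a spreading model other than $\ell_1$. We construct an exact sequence $0\to X\to E\to Z\to 0$ of Banach spaces in which $Z$ is infinite dimensional and the quotient map is strictly singular.

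It follows that every separable hereditarily indecomposable (H.I.) space with such a spreading model, and in particular every uniformly convex H.I. space, has infinite codimension in another H.I. space. For these spaces this solves a problem attributed to Pe\l czy\'nski and answers a question of Castillo, Ferenczi and Gonz\'alez.

We also show that a separable space without $\ell_1$ spreading models admits a singular extension if and only if it does not embed into $c_0$.
\end{abstract}

\maketitle

\section{Introduction}

The terminology used in this introduction is explained in Section \ref{sect:prelim}.

We are concerned with exact sequences of Banach spaces
\begin{equation}\label{seq}
\begin{CD}
0@>>> X@>>> E @>q>> Z @>>>0
\end{CD}
\end{equation}
in which $X$ is given, $Z$ is infinite dimensional and $q$ is strictly singular. When such a sequence exists, $X$ is said to admit a \emph{singular extension}. The first example is the Kalton-Peck space \cite{KP}, for which $X=Z=\ell_2$. If $X$ is H.I., then $q$ is strictly singular exactly when $E$ is H.I. So for H.I. spaces the existence of (\ref{seq}) is the problem, attributed to Pe\l czy\'nski in \cite{AMM}, of whether every H.I. space has infinite codimension in another one.

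Castillo, Ferenczi and Gonz\'alez \cite[Theorem 8.1]{CFG} obtained an H.I. extension of Ferenczi's uniformly convex H.I. space $\mathcal F$ \cite{F}, with quotient $\mathcal F$, from the interpolation scheme that defines $\mathcal F$. They iterated it to get an increasing sequence of H.I. spaces, and asked whether every separable H.I. space admits a singular extension. Argyros, Manoussakis and Motakis \cite{AMM} later extended the ``standard'' H.I. spaces, those of Gowers-Maurey \cite{GM} and Argyros-Deliyanni \cite{AD} type, by enlarging their norming sets. They asked \cite[Problem 3]{AMM} whether every infinite dimensional separable space not isomorphic to $c_0$ admits a singular extension.

Both constructions start from the formula that defines the norm of $X$, and the lack of such a formula is singled out in \cite{AMM} as the main obstacle for general spaces. Our construction only needs one weakly null sequence in $X$. For an infinite dimensional separable space $X$ we prove:
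\begin{itemize}
\item[(i)] If $X$ contains a normalized weakly null sequence that has no $c_0$-subsequence and generates a spreading model not equivalent to the basis of $\ell_1$, then $X$ admits a singular extension (Theorem \ref{sequence}).
\item[(ii)] If $X$ is H.I. and some normalized weakly null sequence in $X$ generates a spreading model not equivalent to the basis of $\ell_1$, then $X$ is the first term of an increasing sequence of H.I. spaces, each of infinite codimension in the next (Theorem \ref{HI} and Corollary \ref{tower}). This covers all B-convex separable H.I. spaces.
\item[(iii)] If $X$ has no $\ell_1$ spreading models, then it admits a singular extension if and only if it does not embed into $c_0$ (Theorem \ref{charact}).
\end{itemize}
The easy half of (iii) answers \cite[Problem 3]{AMM} in the negative. The other half shows that, in the absence of $\ell_1$ spreading models, the subspaces of $c_0$ are the only exceptions.

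Two things are not achieved. We do not settle Pe\l czy\'nski's problem for nonseparable spaces, nor for spaces whose weakly null sequences only generate $\ell_1$ spreading models. And our quotient $Z$ is an auxiliary space, not $X$ itself as it is in \cite[Theorem 8.1]{CFG}.

The method combines several known devices. The space $Z$ descends from Schlumprecht's space \cite{S}. It is defined by saturation under constraints \cite{OS}, with a growth condition like the one in \cite{AM} and an incomparability condition like the one in \cite{AGM}. The twisting map uses the Maurey-Rosenthal coding \cite{MR,GM}. Kalton \cite{K1} applied Gowers-Maurey techniques to produce a singular, not locally convex, extension of the scalar field, and in \cite{AMM} a coding pairs new functionals with functionals of the given space. Trees were used to twist $C(K)$-spaces in \cite{CCKY}. What we add is a way of summing infinitely many coded scalar maps against the vectors of an arbitrary space so that the twisted sum remains locally convex.

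The paper is organized as follows. Section \ref{sect:prelim} contains the preliminaries. In Section \ref{sect:space} we construct the quotient space $Z$. Section \ref{sect:criterion} contains the twisting map, its basic estimate (Lemma \ref{core}) and the resulting criterion for singularity (Theorem \ref{criterion}). In Section \ref{sect:separable} we verify the criterion in separable spaces and obtain (i) and (iii). Section \ref{sect:HI} deals with H.I. spaces and the remaining problems.

\section{Exact sequences, spreading models and forests}\label{sect:prelim}

The scalars may be real or complex, and $B_X$, $S_X$ denote the unit ball and the unit sphere of $X$. We use \cite{LT} for basic sequences and strictly singular operators. An infinite dimensional space is \emph{H.I.} if no closed subspace is the direct sum of two infinite dimensional closed subspaces. We call the sequence (\ref{seq}) \emph{singular} if $Z$ is infinite dimensional and $q$ is strictly singular.

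\begin{lemma}[{\cite[Lemma 7.1]{CFG}}]\label{HIlemma}
In an exact sequence $0\to X\to E\stackrel{q}\to Z\to0$ of Banach spaces with $X$ infinite dimensional, $E$ is H.I. if and only if $X$ is H.I. and $q$ is strictly singular.
\end{lemma}

Every normalized weakly null sequence has a subsequence that generates a spreading model $(e_i)$. The sequence $(e_i)$ is unconditional, and either it is equivalent to the basis of $\ell_1$ or $d^{-1}\|e_1+\dots+e_d\|\to0$; see \cite{BL}. We say that $X$ has \emph{no $\ell_1$ spreading models} if it does not contain $\ell_1$ and the second alternative always holds.

\begin{defin}
A set $Y\subset S_X$ is \emph{uniformly weakly null} if for each $\eps>0$ there is $B\in\N$ such that every $f\in B_{X^*}$ satisfies $|f(y)|>\eps$ for at most $B$ elements $y$ of $Y$.
\end{defin}

A finite union of such sets is again uniformly weakly null.

\begin{lemma}\label{uwn}
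A normalized weakly null sequence $(y_n)$ that generates a spreading model not equivalent to the basis of $\ell_1$ is uniformly weakly null.
\end{lemma}
\begin{proof}
Given $\eps>0$, there are $d$ and $n_0$ such that $\|\sum_{n\in F}\epsilon_ny_n\|<\eps d$ whenever $|F|=d$, $\min F\geq n_0$ and $|\epsilon_n|=1$. So $B=n_0+d$ works.
\end{proof}

By a \emph{forest} we mean a countable partially ordered set $(S,\prec)$ with no infinite chains in which the predecessors of each element form a chain. The immediate predecessor of a non-minimal element $s$ is denoted by $s^-$. An \emph{antichain} is a set of pairwise incomparable elements. A subset is \emph{initial} if it contains the predecessors of its elements.

The \emph{sibling sets} of $S$ are the set of minimal elements and, for each non-maximal $s$, the set of immediate successors of $s$. The forest is \emph{full} if all its sibling sets are infinite. A family indexed by a full forest is called weakly (or weak$^*$) null if its restriction to each sibling set is a weakly (or weak$^*$) null sequence.

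A \emph{pruning} of a full forest $S$ is an initial subset which is a full forest and whose maximal elements are maximal in $S$. One can build a pruning \emph{step by step}. Choose $s_1,s_2,\dots$, each $s_n$ being minimal or an immediate successor of an element already chosen, and return infinitely often to every sibling set that becomes available. At each step we may require any condition that holds for all but finitely many elements of the sibling set being visited. Countably many forests can be pruned simultaneously in this way.

Finally, a finite set $J\subset\N$ is a \emph{Schreier set} if it is empty or $|J|\leq\min J$. We write $J>l$ if all elements of $J$ exceed $l$. The restriction of $z\in c_{00}$ to a set $I$ is denoted by $Iz$.

\section{A sequence space associated to a forest}\label{sect:space}

Throughout this section $\prec$ is an order that makes $\N$ a forest, and $(N_k)$ is a nondecreasing sequence of integers with $N_k\geq 2^{2^k}$. Let $\cJ_k$ be the family of the antichains that are unions of at most $N_k$ Schreier sets. A seminorm $p$ on $c_{00}$ is \emph{monotone} if $|z|\leq|z'|$ implies $p(z)\leq p(z')$. Given seminorms $(p_j)$ and a finite set $J$, we write $p_J=\sum_{j\in J}p_j$.

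\begin{prop}\label{space}
There are a monotone norm $\|\cdot\|$ and monotone seminorms $p_j$ on $c_{00}$, and sets $V_j\subset\{v\in c_{00}:p_j(v)=1\}$, with the following properties.
\begin{enumerate}
\item For $z\in c_{00}$ one has $\sum_jp_j(z)<\infty$, and $p_J(z)\leq2^k\|z\|$ for all $J\in\cJ_k$.
\item If $j_1\prec\dots\prec j_d$, the vectors $v_r\in V_{j_r}$ are disjointly supported and $|\epsilon_r|\leq1$, then $\|\sum_r\epsilon_rv_r\|\leq1$.
\item Every infinite dimensional linear subspace of $c_{00}$ meets every $V_j$.
\item The completion $Z$ of $(c_{00},\|\cdot\|)$ does not contain $c_0$.
\end{enumerate}
\end{prop}

Thus the seminorms $p_j$ add up on antichains, while the vectors of the sets $V_j$ behave like the basis of $c_0$ along chains. The proof takes the rest of the section.

\subsection{The norm}
Put $m_1=16$, $n_j=2^{m_j}$ and $m_{j+1}=n_j^{2n_j}$, so that
\begin{equation}\label{param}
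\sum_{a\geq j}\frac1{m_a}\leq\frac2{m_j},\qquad \frac8{m_{j+1}}<n_j^{-n_j},\qquad \frac{3m_j}{n_j}\leq\frac1{m_j}.
\end{equation}
We look for monotone seminorms satisfying
\begin{align}
Q_i(z)&=\sup\{2^{-k}p_J(z): k\geq i,\ J\in\cJ_k\},\label{Q}\\
p_j(z)&=\max\Big\{|z(j)|,\ \frac1{m_j}\sup\sum_{r=1}^dQ_{\min I_r}(I_rz)\Big\},\label{p}
\end{align}
where the supremum in (\ref{p}) runs over all $d\leq n_j$ and all intervals $I_1<\dots<I_d$.

Start with $p_j(z)=|z(j)|$ and apply (\ref{Q}) and (\ref{p}) alternately. The seminorms increase at each step. If at some step $Q_i\leq\|\cdot\|_{\ell_1}$ for all $i$, then at the next one $p_j(z)\leq|z(j)|+\|z\|_{\ell_1}/m_j$, and hence
\begin{equation}\label{ell1}
\sum_jp_j(z)\leq2\|z\|_{\ell_1},\qquad Q_i(z)\leq2^{1-i}\|z\|_{\ell_1}.
\end{equation}
So the limits exist and satisfy (\ref{Q}), (\ref{p}) and (\ref{ell1}). We set $\|z\|=Q_1(z)$. This is a norm, because $|z(j)|\leq p_j(z)\leq2\|z\|$, and (1) holds. We also define
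\begin{align*}
\|z\|_{>j}&=\sup\{2^{-k}p_J(z):k\geq1,\ J\in\cJ_k,\ J>j\},\\
V_j&=\{v\in c_{00}:\supp v>j,\ p_j(v)=1,\ \|v\|_{>j}\leq1/m_j\}.
\end{align*}

\subsection{Sums along chains}
We prove (2). By monotonicity we may take $\epsilon_r=1$. For $l\geq0$ let $z_l=\sum_{j_r>l}v_r$, and let $A=\max_{l\geq1}m_lp_l(z_l)$. This is finite, since $z_l=0$ for large $l$. For all $a$ and $l$,
$$
p_a(z_l)\leq p_a(z_a)+\sum_{l<j_r\leq a}p_a(v_r);
$$
when $a\leq l$ this is just monotonicity.

Add these inequalities over $a\in J$, where $J\in\cJ_k$. The terms $p_a(z_a)$ contribute at most $A/8$. An antichain contains at most one of the $j_r$, so the terms with $j_r=a$ contribute at most $1$. The remaining terms contribute at most $2^k\sum_{j_r>l}\|v_r\|_{>j_r}\leq2^k\cdot2/m_{l+1}$. Therefore
\begin{equation}\label{chain}
Q_i(z_l)\leq2^{-i}(1+A/8)+2/m_{l+1}.
\end{equation}
For $l\geq1$ we have $z_l(l)=0$, and the numbers $\min I_r$ in (\ref{p}) are distinct. Hence (\ref{chain}) gives
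$$
m_lp_l(z_l)\leq1+A/8+2n_l/m_{l+1}\leq2+A/8 .
$$
Thus $A<3$, and (\ref{chain}) with $i=1$ and $l=0$ yields $\|z_0\|\leq1$.

\subsection{Three lemmas on block sequences}

\begin{lemma}\label{growth}
Let $(x_n)$ be a normalized block sequence and $c>0$.
\begin{itemize}
\item[(a)] Suppose that for each $l$ one has $Q_l(x_n)\geq c$ for infinitely many $n$. Then, after passing to a subsequence, $p_j(\sum_{n\in F}x_n)\geq c|F|/m_j$ for all $j$ and all $F$ with $|F|\leq n_j$.
\item[(b)] Suppose that there are Schreier antichains $J_n$ with $\min J_n\to\infty$ and $p_{J_n}(x_n)\geq c$. Then, after passing to a subsequence, there is $c'>0$ such that $\|\sum_{n\in F}x_n\|\geq c'|F|/\log_2(1+|F|)$ for all finite nonempty $F$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Choose the subsequence so that $Q_{l_n}(x_n)\geq c$, where $l_1=1$ and $l_{n+1}=1+\max\supp x_n$. Then use the intervals $[l_n,l_{n+1})$, $n\in F$, in (\ref{p}).

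(b) Adjoin to the forest a least element $0$, and put $C_t=\{a\in\N:a\succeq t\}$. We may assume that $\theta_t=\lim_np_{J_n\cap C_t}(x_n)$ exists for every $t$. We have $\theta_0\geq c$, and there are no infinite chains. So there is $t$ such that $\theta_t>0$ while $\theta_{t'}=0$ for all immediate successors $t'$ of $t$.

For large $n$ the set $J_n\cap C_t$ does not contain $t$, so it is covered by finitely many of the sets $C_{t'}$. Removing any fixed finite number of the $C_{t'}$ does not change the limit $\theta_t$. Passing to a subsequence, we therefore find $J_n'\subset J_n\cap C_t$ with $p_{J_n'}(x_n)\geq\theta_t/2$ such that no $C_{t'}$ meets two of the sets $J_n'$. These sets are then disjoint and their union is an antichain.

If $|F|\leq2^{2^k}$, then $\bigcup_{n\in F}J_n'\in\cJ_k$, and monotonicity gives $\|\sum_{n\in F}x_n\|\geq2^{-k}|F|\theta_t/2$. The least such $k\geq 1$ satisfies $2^k\leq2\log_2(1+|F|)$.
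\end{proof}

The next lemma is James' blocking argument, as used in \cite{GM}.

\begin{lemma}\label{james}
Let $N\geq2$ and $T\geq1$ be integers, and let $x_1<\dots<x_{N^T}$ be normalized vectors with $\|\sum_nx_n\|>(N/2)^T$. Then there is a sum $u$ of consecutive $x_n$ such that $\|u\|\geq N/2$, and $p_j(u)\leq4\|u\|/m_j$ whenever $n_j\leq N$ and $\supp x_1>j$.
\end{lemma}
\begin{proof}
Let $H_t$ be the largest norm of a sum of $N^t$ consecutive terms. Since $H_0=1$, there is $t\in\{1,\dots,T\}$ with $H_t>(N/2)H_{t-1}$. Let $u$ be a sum attaining $H_t$. Then $\|u\|\geq N/2$, and $u=u_1+\dots+u_N$ with $u_1<\dots<u_N$ and $\|u_k\|\leq2\|u\|/N$.

If $I_1<\dots<I_d$ are intervals and $d\leq N$, then $I_ru_k\neq0$ for at most $2N$ pairs $(r,k)$. Hence $\sum_r\|I_ru\|\leq4\|u\|$, and (\ref{p}) gives the result.
\end{proof}

\begin{lemma}\label{hump}
Let $(\nu_a)$ be a sequence of seminorms with $\nu_a\leq2\|\cdot\|$ and $\lim_a\nu_a(x)=0$ for each $x\in c_{00}$. Let $(x_n)$ be normalized, with $\limsup_n\nu_a(x_n)<1/L$ for each $a$. Then, after passing to a subsequence, $\nu_a(\sum_{n\in F}x_n)\leq3$ for all $a$ and all $F$ with $|F|\leq L$.
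\end{lemma}
\begin{proof}
The sets $\{a:\nu_a(x_n)\geq1/L\}$ are finite, and each $a$ belongs to finitely many of them. Pass to a subsequence along which they are pairwise disjoint.
\end{proof}

\subsection{Finding the sets $V_j$ in every subspace}
Fix an infinite dimensional linear subspace $W$ of $c_{00}$. Call a normalized block sequence $(x_n)$ \emph{tame} if $\limsup_np_a(x_n)\leq4/m_a$ for every $a$.

\begin{lemma}\label{tame}
$W$ contains a tame sequence.
\end{lemma}
\begin{proof}
Let $(x_n)$ be a normalized block sequence in $W$. Suppose first that $\lim_l\limsup_nQ_l(x_n)=0$. All but the first of the intervals $I_r$ that meet $\supp x_n$ satisfy $\min I_r>\min\supp x_n$. Hence $\limsup_np_a(x_n)\leq1/m_a$, and $(x_n)$ is tame.

Otherwise we may assume that the conclusion of Lemma \ref{growth}(a) holds for some $c>0$. Given $N\geq2$, choose $j$ so large that $2^{m_j/\log_2N}>2Nm_j/c$, and then $T$ with $N^{T-1}<n_j\leq N^T$. We have $2^T\geq2^{m_j/\log_2N}$. So any $N^T$ terms of the sequence have a sum of norm at least
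$$
\frac{cn_j}{2m_j}>\frac{cN^T}{2Nm_j}>(N/2)^T .
$$
By Lemma \ref{james} there is a normalized $u_N\in W$, supported as far out as we wish, with $p_a(u_N)\leq4/m_a$ whenever $n_a\leq N$. Chosen successively, the vectors $u_N$ form a tame sequence.
\end{proof}

Let $\cK_1$ be the family of singletons and $\cK_2$ the family of Schreier antichains. For $\cK\in\{\cK_1,\cK_2\}$, say that a tame sequence is \emph{$\cK$-tame} if
$$
\lim_l\limsup_n\ \sup\{p_J(x_n):J\in\cK,\ J>l\}=0 .
$$

\begin{lemma}\label{verytame}
$W$ contains a $\cK_2$-tame sequence.
\end{lemma}
\begin{proof}
Fix $\cK\in\{\cK_1,\cK_2\}$ and put $\nu_a=\sup\{p_J:J\in\cK,\ \min J=a\}$. We claim that if $W$ contains a tame sequence $(x_n)$ such that
\begin{equation}\label{nu}
\limsup_n\nu_a(x_n)\leq8/m_a\quad\text{for all }a,
\end{equation}
then $W$ contains a $\cK$-tame sequence.

The claim implies the lemma. Indeed, every tame sequence satisfies (\ref{nu}) for $\cK_1$, so $W$ contains a $\cK_1$-tame sequence. Such a sequence satisfies (\ref{nu}) for $\cK_2$, because a Schreier set $J$ with $\min J=a$ has
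$$
p_J\leq\sum_{a\leq b\leq l}p_b+a\sup_{b>l}p_b\qquad\text{for every }l .
$$

To prove the claim, assume that $(x_n)$ is not itself $\cK$-tame. Then we may assume that it satisfies the conclusion of Lemma \ref{growth}(b). Take $j$ large and put $N=n_j$. By (\ref{param}), (\ref{ell1}) and (\ref{nu}), Lemma \ref{hump} applies to $(\nu_a)_{a>j}$ with $L=N^N$. It gives $N^N$ terms of the sequence, supported as far out as we wish, all of whose subsums have $\nu_a\leq3$ for every $a>j$.

The sum of these terms has norm at least $c'N^N/\log_2(1+N^N)$, which exceeds $(N/2)^N$ when $j$ is large. Lemma \ref{james}, followed by normalization, provides a unit vector $u_j\in W$ with
$$
p_a(u_j)\leq4/m_a\quad(a\leq j),\qquad \nu_a(u_j)\leq6/n_j\quad(a>j).
$$
Choose the $u_j$ successive. For $J\in\cK$ with $J>l$ we get $p_J(u_j)\leq8/m_{l+1}+6/n_j$. Hence $(u_j)$ is $\cK$-tame.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{space}]
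Let $(x_n)$ be a $\cK_2$-tame sequence in $W$. Split a member of $\cJ_k$ into its part in $[1,l]$ and at most $N_k$ Schreier antichains beyond $l$, and let $l\to\infty$. This shows that for all $k\geq1$ and $j\geq0$,
\begin{equation}\label{small}
\limsup_n\ \sup\{p_J(x_n):J\in\cJ_k,\ J>j\}\leq8/m_{j+1}.
\end{equation}
Take $j=0$. For each fixed $k$, the sets in $\cJ_k$ eventually contribute at most $1/2$ to $\|x_n\|=1$. So for each $l$ we have $Q_l(x_n)=1$ for all large $n$. By Lemma \ref{growth}(a) we may assume that
\begin{equation}\label{large}
p_j\Big(\sum_{n\in F}x_n\Big)\geq n_j/m_j\qquad\text{whenever }|F|=n_j .
\end{equation}
Since $n_j/m_j\to\infty$, the space $W$ cannot be the span of a block sequence equivalent to the basis of $c_0$. This proves (4).

Now fix $j\geq1$. By (\ref{small}), Lemma \ref{hump} applies with $L=n_j$ to the seminorms $\nu_k=2^{-k}\sup\{p_J:J\in\cJ_k,\ J>j\}$. It gives a sum $u$ of $n_j$ terms with $\supp u>j$ and $\|u\|_{>j}\leq3$. By (\ref{large}) and (\ref{param}), $u/p_j(u)\in V_j\cap W$. This proves (3).
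\end{proof}

\section{A criterion for singularity}\label{sect:criterion}

\begin{defin}\label{system}
A \emph{twisting system} in a Banach space $X$ consists of full forests $S_k$, $k\in\N$, with disjoint union $S$, and of vectors $y_s\in B_X$ and functionals $h_s\in X^*$, $s\in S$, such that:
\begin{itemize}
\item[(S1)] for each $\eps>0$ there is $B(\eps)\in\N$ such that every $f\in B_{X^*}$ satisfies $|f(y_s)|>\eps$ for at most $B(\eps)$ indices $s\in S$;
\item[(S2)] $h_s(y_u)=0$ for $s\neq u$, and each family $(h_s)_{s\in S_k}$ is weak$^*$ null;
\item[(S3)] if $b$ is maximal in $S_k$, then $\|\sum_{s\preceq b}h_s\|\leq1$ and $\sum_{s\preceq b}|h_s(y_s)|\geq k$.
\end{itemize}
\end{defin}

\begin{teor}\label{criterion}
If $X$ has a twisting system, then there is a singular exact sequence of Banach spaces $0\to X\to E\to Z\to0$ in which $Z$ is reflexive and has a $1$-unconditional basis.
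\end{teor}

Condition (S1) will make the twisted sum locally convex, while (S2) and (S3) will make it singular.

\subsection{The coding forest}
Put $N_k=\max\{2^{2^k},B(4^{-1}),\dots,B(4^{-k})\}$ and fix an injection $\kappa:S\to\N$. For $s\in S$ define, in this order, positive integers $B_s,d_s,M_s,\ell_s$ by
$$
B_s=N_{\kappa(s)},\qquad 2^{-d_s}B_s\leq2^{-\kappa(s)},\qquad M_s=N_{d_s},\qquad \ell_s=2^{\kappa(s)}(M_s+B_s).
$$

Let $T_s$ be a copy of the tree of all sequences of positive integers of length at most $\ell_s$, with root $o_s$ (the empty sequence). If $s$ is not maximal in $S$, split its immediate successors into infinite sets $S(t)$, one for each maximal element $t$ of $T_s$. For $s'\in S(t)$, declare $o_{s'}$ to be an immediate successor of $t$. This turns the disjoint union $T$ of the trees $T_s$ into a forest, and
\begin{equation}\label{through}
u\in T_s,\quad u'\in T_{s'},\quad s\neq s',\quad u\prec u'\quad\Longrightarrow\quad u\prec o_{s'}.
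\end{equation}

Identify $T$ with a subset of $\N$ in such a way that all elements of $T_s$ are at least $M_s$. Make each remaining integer incomparable with all others. Let $Z$, $p_j$ and $V_j$ be given by Proposition \ref{space} for this forest and the sequence $(N_k)$.

Let $u$ be a non-maximal element of some $T_s$. For each finite $F\subset\N$ choose a countable dense subset of the set of functionals $\varphi$ on $c_{00}$ that are supported in $F$ and satisfy $|\varphi|\leq p_u$. Enumerate all the chosen functionals as $(\varphi_t)$, where $t$ runs over the immediate successors of $u$. Thus $|\varphi_t|\leq p_{t^-}$. By monotonicity of $p_u$ and the Hahn-Banach theorem,
\begin{equation}\label{code}
\text{for each } v\in V_u\text{ there is }t\text{ with }t^-=u,\ \ \supp\varphi_t\subset\supp v,\ \ \re\varphi_t(v)\geq\tfrac12 .
\end{equation}

\subsection{The twisting map}
The \emph{width} of a subset of $T$ is the largest size of an antichain in it. To a finite initial subset $R$ of $T_s$ we associate the linear functional
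$$
\psi_R=\frac1{\ell_s}\sum_{t\in R\setminus\{o_s\}}\varphi_t .
$$
If $R$ has width at most $\ell_s$, then each element has at most $\ell_s$ immediate successors in $R$, so
\begin{equation}\label{conv}
|\psi_R(z)|\leq\sum_{u\in T_s}p_u(z).
\end{equation}
For $z\in c_{00}$ let
$$
A_s(z)=\{t\in T_s: t\preceq u\text{ for some }u\in T_s\text{ with }p_u(z)>2^{-d_s}\|z\|\}.
$$
This is a finite initial subset of $T_s$, and its width is at most $M_s$. Indeed, an antichain of size $4^{d_s}\leq N_{d_s}$ in $A_s(z)$ would produce $J\in\cJ_{d_s}$ with $p_J(z)>2^{d_s}\|z\|$, contrary to Proposition \ref{space}(1).

We define a homogeneous map $\Omega:c_{00}\to X$ by
$$
\Omega(z)=\sum_{s\in S}\psi_{A_s(z)}(z)\,y_s .
$$
The series converges absolutely, by (\ref{conv}) and Proposition \ref{space}(1).

\begin{lemma}\label{compare}
Let $\|z\|=1$, and let $G$ be a finite, possibly empty, initial subset of $T_s$ of width at most $B_s$. Then there is a Schreier antichain $J\subset T_s\setminus G$ such that
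$$
|\psi_{A_s(z)}(z)-\psi_G(z)|\leq7\cdot2^{-\kappa(s)}+p_J(z).
$$
\end{lemma}
\begin{proof}
Write $A=A_s(z)$ and $D=(A\triangle G)\setminus\{o_s\}$. The left side is at most $\ell_s^{-1}\sum_{t\in D}p_{t^-}(z)$. Call $t\in D$ \emph{exceptional} if $t^-$ has at least two immediate successors in $A\cup G$, or if $t^-\in A\cap G$.

The tree $A\cup G$ has at most $M_s+B_s$ maximal elements, so at most $2(M_s+B_s)$ elements are exceptional for the first reason. Those that are exceptional for the second reason are minimal in $A\setminus G$ or in $G\setminus A$, so there are at most $M_s+B_s$ of them. Since $p_{t^-}(z)\leq2$, the exceptional elements contribute at most $6(M_s+B_s)/\ell_s=6\cdot2^{-\kappa(s)}$.

On the other elements of $D$ the map $t\mapsto t^-$ is injective. It takes values in $A\triangle G$, within the $\ell_s$ non-maximal levels of $T_s$. So for one of these levels $\Lambda$, the remaining contribution is at most
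$$
p_{\Lambda\cap(G\setminus A)}(z)+p_{\Lambda\cap(A\setminus G)}(z).
$$
The first term is at most $B_s2^{-d_s}\leq2^{-\kappa(s)}$, by the definition of $A$. The antichain $J=\Lambda\cap(A\setminus G)$ has at most $M_s$ elements, all of them at least $M_s$, so it is a Schreier set.
\end{proof}

Next we approximate each $f\circ\Omega$ by a linear functional. Given $f\in B_{X^*}$ and $k\geq1$, let
\begin{align*}
H(f,k)&=\{t\in T:t\preceq o_s\text{ for some }s\text{ with }|f(y_s)|>4^{-k}\},\\
S(f,k)&=\{s\in S:4^{-k}<|f(y_s)|\leq4^{1-k},\ \kappa(s)\geq k\}.
\end{align*}
By (S1), $H(f,k)$ is a finite initial set of width at most $N_k$, and $|S(f,k)|\leq N_k$. The sets $S(f,k)$ are pairwise disjoint, and
\begin{equation}\label{dropped}
|f(y_s)|\leq4^{-\kappa(s)}\qquad\text{if }s\notin\textstyle\bigcup_kS(f,k).
\end{equation}
Put $G_s=H(f,k)\cap T_s$ if $s\in S(f,k)$, and $G_s=\emptyset$ if $s$ lies in no $S(f,k)$. In both cases $G_s$ has width at most $B_s$. By (\ref{conv}),
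$$
g_f=\sum_{s\in S}f(y_s)\,\psi_{G_s}
$$
is a well defined linear functional on $c_{00}$. The following estimate is the heart of the construction.

\begin{lemma}\label{core}
For all $f\in B_{X^*}$ and $z\in c_{00}$ one has $|f(\Omega z)-g_f(z)|\leq12\|z\|$.
\end{lemma}
\begin{proof}
Let $\|z\|=1$, and let $J_s\subset T_s\setminus G_s$ be given by Lemma \ref{compare}. Since $\kappa$ is injective,
$$
|f(\Omega z)-g_f(z)|\leq7+\sum_{s\in S}|f(y_s)|\,p_{J_s}(z).
$$
We have $p_{J_s}(z)\leq2$, so the indices in (\ref{dropped}) contribute at most $2/3$.

Fix $k$. We claim that $J=\bigcup_{s\in S(f,k)}J_s$ is an antichain. Suppose that $u\prec u'$ with $u\in J_s$, $u'\in J_{s'}$ and $s,s'\in S(f,k)$. Then $s\neq s'$, and (\ref{through}) gives $u\prec o_{s'}$. So $u\in H(f,k)\cap T_s=G_s$, contrary to the choice of $J_s$.

Thus $J\in\cJ_k$, and the indices in $S(f,k)$ contribute at most $4^{1-k}p_J(z)\leq4^{1-k}2^k$. The total is at most $7+2/3+4<12$.
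\end{proof}

\subsection{The twisted sum and its singularity}

\begin{proof}[Proof of Theorem \ref{criterion}]
On $X\times c_{00}$ put
$$
\|(x,z)\|=\max\Big\{\|z\|,\ \sup_{f\in B_{X^*}}|f(x)-g_f(z)|\Big\}.
$$
Each $g_f$ is linear, and the supremum differs from $\|x-\Omega z\|$ by at most $12\|z\|$. So this is a norm. Let $E$ be the completion. The map $x\mapsto(x,0)$ is an isometry, the map $q(x,z)=z$ is contractive, and $\|(\Omega z,z)\|\leq12\|z\|$. We thus obtain an exact sequence of Banach spaces
$$
\begin{CD}0@>>>X@>>>E@>q>>Z@>>>0.\end{CD}
$$

Suppose that $q$ is not strictly singular. Perturbing a basic sequence, we find an infinite dimensional linear subspace of $X\times c_{00}$ on which $q$ is bounded below. So there are an infinite dimensional linear subspace $W\subset c_{00}$, a linear map $L:W\to X$ and a constant $C$ such that
\begin{equation}\label{lift}
|f(Lz)-g_f(z)|\leq C\|z\|\qquad(z\in W,\ f\in B_{X^*}).
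\end{equation}

Fix $k$. We construct a chain $s_1\prec s_2\prec\cdots$ in $S_k$, a chain in $T$, and vectors $w_r\in W$. Let $s_1$ be any minimal element of $S_k$. Once $s_r$ is known, start at $u=o_{s_r}$ and repeat the following step $\ell_{s_r}$ times.
\begin{itemize}
\item Choose $v\in V_u\cap W$, supported after all vectors chosen so far, with $h_{s_i}(Lv)=0$ for all $i\leq r$. This is possible by Proposition \ref{space}(3), since we impose finitely many linear conditions.
\item Replace $u$ by an immediate successor $t$ given by (\ref{code}) for this $v$.
\end{itemize}
We arrive at a maximal element $t_r$ of $T_{s_r}$. Let $w_r$ be the sum of the $\ell_{s_r}$ vectors just chosen. If $s_r$ is maximal in $S_k$, we stop. Otherwise we use (S2) to pick $s_{r+1}\in S(t_r)$ with
$$
\sum_{i\leq r}|h_{s_{r+1}}(Lw_i)|\leq2^{-r}.
$$
Since $S_k$ has no infinite chains, the process stops at some maximal $s_e$.

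Let $\beta_r=h_{s_r}(y_{s_r})$, choose unimodular $\epsilon_r$ with $\epsilon_r\beta_r=|\beta_r|$, and set
$$
f=\sum_{r\leq e}h_{s_r},\qquad z=\sum_{r\leq e}\epsilon_rw_r .
$$
Then $f\in B_{X^*}$ by (S3), $\|z\|\leq1$ by Proposition \ref{space}(2), and $|f(Lz)|\leq1$ by construction.

It remains to compute $g_f(z)$. By (S2), $f(y_{s_r})=\beta_r$, and $f(y_s)=0$ for all other $s$. Suppose that $s_r\in S(f,i)$ and that $|\beta_{r'}|>4^{-i}$ for some $r'>r$. Then $G_{s_r}$ is the whole chain from $o_{s_r}$ to $t_r$, and (\ref{code}) gives
$$
\re\big(\beta_r\psi_{G_{s_r}}(z)\big)\geq|\beta_r|/2 .
$$
For every other $r$ we have $G_{s_r}\subset\{o_{s_r}\}$, so $\psi_{G_{s_r}}=0$. These other indices are those covered by (\ref{dropped}), together with at most one index for each set $S(f,i)$. The sum of their $|\beta_r|$ is therefore at most $1/3+4/3<2$. By (S3),
$$
\re g_f(z)\geq(k-2)/2 .
$$
Now (\ref{lift}) gives $C\geq(k-2)/2-1$ for every $k$, which is absurd. Hence $q$ is strictly singular.

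The unit vectors form a $1$-unconditional basis of $Z$. This space does not contain $c_0$, by Proposition \ref{space}(4). It does not contain $\ell_1$ either, because a copy of $\ell_1$ would lift to $E$. So $Z$ is reflexive by James' theorem.
\end{proof}

\section{Singular extensions of separable spaces}\label{sect:separable}

\subsection{Construction of twisting systems}
Let us call \emph{$K$-large tree} a weakly null family $(y_s)$ in $S_X$, indexed by a full forest, such that for each maximal $b$ there is $f_b\in B_{X^*}$ with $\sum_{s\preceq b}|f_b(y_s)|\geq K$. Prunings of $K$-large trees are $K$-large. The way we pass from vectors to functionals below follows the proof of \cite[Theorem 3.3]{K2}.

\begin{prop}\label{trees}
Let $X$ be separable. Suppose that for every $K$ there is a $K$-large tree whose vectors lie in a uniformly weakly null set, which may depend on $K$. Then $X$ has a twisting system.
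\end{prop}
\begin{proof}
For each $k$ take such a tree $(y_s)_{s\in S_k}$ with $K=3k2^k+1$, together with the functionals $f_b$. The ball $B_{X^*}$ is weak$^*$ sequentially compact. By recursion on the rank of $s$, we can therefore prune $S_k$ and define $f_s\in B_{X^*}$ for each non-maximal $s$ so that $f_s$ is the weak$^*$ limit of the functionals attached to its immediate successors. We also arrange that the functionals attached to the minimal elements converge weak$^*$ to some $f^k$.

Put $h_s=f_s-f_{s^-}$, with $f^k$ in place of $f_{s^-}$ when $s$ is minimal. This family is weak$^*$ null, and $\sum_{s\preceq b}h_s=f_b-f^k$ has norm at most $2$ for each maximal $b$.

Choose $\eta_n>0$ with $\sum_nn\eta_n\leq1/8$. Prune all the $S_k$ simultaneously, step by step, so that the chosen elements $s_1,s_2,\dots$ satisfy:
\begin{itemize}
\item $(y_{s_n})$ is basic with constant at most $2$;
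\item $|h_{s_m}(y_{s_n})|\leq\eta_n$ and $|h_{s_n}(y_{s_m})|\leq\eta_n$ for $m<n$;
\item $|f^k(y_{s_n})|\leq\eta_n$ if $s_n\in S_k$.
\end{itemize}
Keep the names $S_k$ and $S$ for the pruned forests and their union. Then $\sum_{s\neq u}|h_s(y_u)|\leq1/4$. Consequently, for $b$ maximal in $S_k$,
$$
\sum_{s\preceq b}|h_s(y_s)|\geq\sum_{s\preceq b}|f_b(y_s)|-\frac14-\frac18\geq3k2^k .
$$

Let $y_u^*\in X^*$ be biorthogonal to $(y_u)$, with $\|y_u^*\|\leq4$, and put
$$
h_s'=h_s-\sum_{u\neq s}h_s(y_u)\,y_u^*.
$$
We have $h_s'(y_u)=0$ for $u\neq s$, $h_s'(y_s)=h_s(y_s)$, and $\sum_s\|h_s'-h_s\|\leq1$. So the vectors $2^{-k}y_s$ and the functionals $h_s'/3$, $s\in S_k$, satisfy (S2) and (S3).

They also satisfy (S1). Indeed, only the finitely many $k$ with $2^{-k}>\eps$ matter, and for each of them the $y_s$ are distinct elements of a uniformly weakly null set.
\end{proof}

\begin{teor}\label{sequence}
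Let $X$ be a separable Banach space. Suppose that $X$ contains a normalized weakly null sequence which has no subsequence equivalent to the basis of $c_0$, and which generates a spreading model not equivalent to the basis of $\ell_1$. Then there is a singular exact sequence $0\to X\to E\to Z\to0$ of Banach spaces in which $Z$ is reflexive and has a $1$-unconditional basis.
\end{teor}
\begin{proof}
We may assume that the sequence $(y_n)$ is basic. It is uniformly weakly null by Lemma \ref{uwn}. Given $K$, call a nonempty finite increasing sequence $s$ of integers \emph{large} if $\sum_{n\in s}|f(y_n)|\geq K$ for some $f\in B_{X^*}$. Let $S$ consist of the sequences with no large proper initial segment, ordered by extension.

An infinite chain in $S$ would give a subsequence with $\sum_i|f(y_{k_i})|\leq K$ for all $f\in B_{X^*}$. Being normalized and basic, this subsequence would be equivalent to the basis of $c_0$. So $S$ is a full forest, its maximal elements are large, and $(y_{\max s})_{s\in S}$ is a $K$-large tree. Now apply Proposition \ref{trees} and Theorem \ref{criterion}.
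\end{proof}

Separability cannot be omitted, since $\ell_\infty$ contains $\ell_2$ and is injective. The next result shows that the condition on $c_0$-subsequences cannot be omitted either.

\subsection{Spaces without $\ell_1$ spreading models}

\begin{prop}\label{c0}
No closed subspace of $c_0$ admits a singular extension.
\end{prop}
\begin{proof}
Let $X\subset c_0$ and suppose that (\ref{seq}) is singular. Restricting to a separable subspace of $Z$, we may assume that $E$ is separable. By Sobczyk's theorem the inclusion of $X$ extends to an operator $U:E\to c_0$, and $(U,q):E\to c_0\oplus Z$ is an isomorphic embedding. Since $q$ is strictly singular, $U$ has finite dimensional kernel and closed range. Hence $E$ embeds into $c_0$.

As $q$ is not compact and $E$ does not contain $\ell_1$, there is a normalized weakly null sequence $(e_n)$ in $E$ with $\inf_n\|qe_n\|>0$. Along a subsequence, $(e_n)$ is equivalent to the basis of $c_0$ and $(qe_n)$ is basic. Then $(qe_n)$ is also equivalent to the basis of $c_0$, so $q$ is not strictly singular.
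\end{proof}

For instance, $(\sum_n\ell_2^n)_{c_0}$ is not isomorphic to $c_0$ and has no singular extension. This answers \cite[Problem 3]{AMM}.

For the converse we need two known theorems. The first one is stated in \cite{K2} for trees with finitely many nonzero vectors on each branch. Our form is obtained by cutting each branch at the first place where the partial sum has norm greater than $K$.

\begin{teor}[{Kalton \cite[Lemma 3.1 and Theorem 3.2]{K2}}]\label{kalton}
Let $X$ be a separable space that does not contain $\ell_1$ and does not embed into $c_0$. Then for each $K$ there is a weakly null family $(x_s)$ in $B_X$, indexed by a full forest, such that $\|\sum_{s\preceq b}x_s\|>K$ for every maximal $b$.
\end{teor}

Let $(x^i_n)_{i,n}$ be a normalized array with weakly null rows. It generates the \emph{asymptotic model} $(e_i)$ if, for each $d$, the norms $\|\sum_{i\leq d}a_ix^i_{k_i}\|$ tend to $\|\sum_{i\leq d}a_ie_i\|$ as $k_1<\dots<k_d$ tend to infinity. Such a sequence $(e_i)$ is unconditional \cite{HO}.

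In the asymptotic game of length $d$, the first player chooses a closed finite codimensional subspace of $X$, the second player chooses a unit vector $x_i$ in it, and this is done $d$ times. The space is \emph{asymptotic-$c_0$} \cite{MMT} if there is $C$ such that, for every $d$, the first player has a strategy ensuring that $(x_i)_{i\leq d}$ is $C$-equivalent to the basis of $\ell_\infty^d$.

\begin{teor}[{Freeman, Odell, Sar\i\ and Zheng \cite[Theorem 4.6]{FOSZ}}]\label{fosz}
Let $X$ be a separable space that does not contain $\ell_1$. If all asymptotic models generated by normalized weakly null arrays in $X$ are equivalent to the basis of $c_0$, then $X$ is asymptotic-$c_0$.
\end{teor}

\begin{teor}\label{charact}
A separable Banach space with no $\ell_1$ spreading models admits a singular extension if and only if it is not isomorphic to a subspace of $c_0$.
\end{teor}
\begin{proof}
One implication is Proposition \ref{c0}. Suppose that $X$ does not embed into $c_0$. By Theorem \ref{criterion} it is enough to check the hypothesis of Proposition \ref{trees}. For a complex space, that hypothesis and our assumptions on $X$ are unaffected by passing to the underlying real space. So we may assume that the scalars are real. Fix $K$.

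Suppose first that some normalized weakly null array $(x^i_n)$ generates an asymptotic model $(e_i)$ not equivalent to the basis of $c_0$. By unconditionality, $\|\sum_{i\leq d}e_i\|>K$ for some $d$. Passing to a subsequence of the columns, we may assume that $\|\sum_{i\leq d}x^i_{k_i}\|>K$ for all $k_1<\dots<k_d$, and that each of the first $d$ rows generates a spreading model. By Lemma \ref{uwn} the union of these rows is uniformly weakly null. The vectors $y_{(k_1,\dots,k_r)}=x^r_{k_r}$, $1\leq r\leq d$, form the required $K$-large tree.

In the remaining case $X$ is asymptotic-$c_0$ by Theorem \ref{fosz}, with some constant $C$. Take $(x_s)$ as in Theorem \ref{kalton}, with $K+1$ in place of $K$. Prune it so that on each sibling set, say of level $n\geq1$, the norms are either bounded away from zero or all at most $2^{-n}$. In the first case normalize the vectors. In the second case replace them by any normalized weakly null sequence; one exists because $X$ does not contain $\ell_1$. The result is a $K$-large tree $(y_s)$.

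Now prune step by step, choosing along with $s_n$ a unit vector $x_n'$ with $\|x_n'-y_{s_n}\|\leq2^{-n}$. We require $x_n'$ to lie in all the subspaces that the strategies for the games of length $d\leq n$ prescribe after the positions
$$
(x'_{k_1},\dots,x'_{k_r}),\qquad 0\leq r<d,\quad d\leq k_1<\dots<k_r<n .
$$
This is possible, since there are finitely many such subspaces and the family is weakly null. It follows that
$$
\Big\|\sum_{i\leq d}\pm y_{s_{k_i}}\Big\|\leq C+1\qquad\text{whenever }d\leq k_1<\dots<k_d .
$$
If $d\eps>C+1$, a functional in $B_{X^*}$ therefore exceeds $\eps$ in modulus on fewer than $2d$ of the vectors $y_{s_n}$. So the pruned tree lies in a uniformly weakly null set.
\end{proof}

\section{The extension of H.I. spaces}\label{sect:HI}

\begin{teor}\label{HI}
Let $X$ be a separable H.I. space in which some normalized weakly null sequence generates a spreading model not equivalent to the basis of $\ell_1$. Then $X$ is isometric to a subspace of a separable H.I. space $E$ such that $E/X$ is infinite dimensional, reflexive and has an unconditional basis. If $X$ is reflexive, so is $E$.
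\end{teor}
\begin{proof}
An H.I. space does not contain $c_0$, so Theorem \ref{sequence} applies, and the embedding constructed in Section \ref{sect:criterion} is isometric. The middle space is H.I. by Lemma \ref{HIlemma}. Separability and reflexivity are three-space properties.
\end{proof}

An H.I. space does not contain $\ell_1$, so it always has normalized weakly null sequences. The hypothesis of Theorem \ref{HI} therefore holds as soon as $X$ has an infinite dimensional subspace that is B-convex, or asymptotic $\ell_p$ with $p>1$, or asymptotic-$c_0$, or has the weak Banach-Saks property. In particular, it holds for every uniformly convex H.I. space; these are separable, as are all reflexive H.I. spaces. The usual upper estimates for averages of rapidly increasing sequences show that it also holds for the Gowers-Maurey space \cite{GM} and for the Argyros-Haydon space \cite{AH}. The extension of the latter is mentioned as a goal in \cite{AMM}.

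The hypothesis passes to separable H.I. superspaces, so the construction can be iterated. This gives a counterpart, for all these spaces, of the sequence built over $\mathcal F$ in \cite[Section 9]{CFG}.

\begin{cor}\label{tower}
Let $X$ be as in Theorem \ref{HI}. There are separable H.I. spaces $X=X_0\subset X_1\subset X_2\subset\cdots$ such that for all $n<m$ the sequence
$$
\begin{CD}0@>>>X_n@>>>X_m@>>>X_m/X_n@>>>0\end{CD}
$$
is singular.
\end{cor}
\begin{proof}
Apply Theorem \ref{HI} repeatedly, and use Lemma \ref{HIlemma}.
\end{proof}

For separable spaces, Pe\l czy\'nski's problem is thus reduced to the following case.

\begin{probl}
Let $X$ be a separable H.I. space in which every spreading model generated by a normalized weakly null sequence is equivalent to the basis of $\ell_1$. Does $X$ admit a singular extension?
\end{probl}

The answer is affirmative for the standard asymptotic $\ell_1$ examples \cite{AMM}. Our proof does not reach this case. It needs (S1) to choose the height $\ell_s$ larger than the width of $G_s$ for all functionals at once, and (S1) fails for sequences that generate $\ell_1$ spreading models.

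Finally, our quotient has an unconditional basis, so it is never H.I. The following question, which is \cite[Problem 1]{CFG}, is not settled here even for uniformly convex spaces.

\begin{probl}
Given an H.I. space $X$, is there a singular exact sequence $0\to X\to E\to X\to0$?
\end{probl}

\end{document}
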